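\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ngs}{\operatorname{ng}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}

\title{Independent Component Analysis without Moments\\ via Stein's Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that independent component analysis can be solved in polynomial time under its identifiability condition alone. Suppose that each of $d$ sources is at Kolmogorov distance at least $\Delta$ from the Gaussian laws. We separate them to accuracy $\epsilon$ with $C_\Delta(d/\epsilon)^{O(1/\Delta^2)}$ samples and arithmetic operations, for every invertible mixing matrix and with no assumption on moments, tails or densities. To our knowledge, earlier polynomial-time guarantees needed a moment of order above one, or an orthogonal mixing matrix. The method also handles more sources than sensors and Gaussian noise of unknown covariance. It treats the logarithm of the characteristic function as an index model with unknown nonsmooth links, and applies Stein's identity to a truncation of this logarithm. A statistical query lower bound indicates that the exponent $1/\Delta^2$ has the right order.
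\end{abstract}

\section{Introduction}

Independent component analysis (ICA) concerns the model
\begin{equation}\label{eq:model}
X=AS+G=\sum_{j=1}^n S_ja_j+G,
\end{equation}
where the sources $S_1,\dots,S_n$ are independent real random variables, $A\in\R^{d\times n}$ is unknown, and $G$ is independent Gaussian noise. From i.i.d.\ copies of $X$ one wants the columns $a_j$, up to order and scale. The laws of the sources are unknown. We distinguish the \emph{square} model, in which $A$ is invertible and $G=0$, from the \emph{noisy overcomplete} model, in which $n$ may exceed $d$. These models underlie blind source separation and linear causal discovery.

Identifiability has nothing to do with moments. The columns are determined as soon as they are pairwise non-parallel and the sources are non-Gaussian \cite{Comon,EK}. Efficient algorithms ask for much more. Most of them decompose a cumulant tensor, so they need moments of order four or higher and a prescribed cumulant that does not vanish. Anderson, Goyal, Nandi and Rademacher \cite{AGNR} reduced the requirement in the square model to a moment of order $1+\gamma$, and removed it when $A$ is orthogonal. Their work leaves open whether a general mixing matrix can be learned in polynomial time without moments, even from Cauchy sources. It also leaves open the heavy-tailed problem with noise or with $n>d$. We answer both questions.

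\subsection{Motivation}

Our starting point is an idea of Yang, Balasubramanian and Liu \cite{YBL}. To estimate the indices of a regression function with an unknown link, they multiply the response by a score function of the known covariate density. Stein's identity turns this product into an average derivative of the regression function, so the link is never estimated or differentiated. Truncation then controls the heavy tails of the product.

Model \eqref{eq:model} has no response and no known density, but it contains an index model. Let $\phi$ be the characteristic function of $X-X'$, where $X'$ is an independent copy, and let $\Sigma$ be the covariance of $G$. Near the origin,
\begin{equation}\label{eq:index}
\log\phi(u)=\sum_{j=1}^n\psi_j(\langle a_j,u\rangle)-u^\top\Sigma u,
\qquad \psi_j(t)=\log|\E e^{itS_j}|^2 .
\end{equation}
Missing moments make the links $\psi_j$ nonsmooth. For a Cauchy source, $\psi_j(t)=-2|t|$. But the covariate is now the frequency $u$, whose density we may choose. Stein's identity moves all derivatives onto that density.

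Three difficulties remain. First, $\phi$ may vanish, so we truncate the power series of the logarithm. Second, a source with a very slowly decaying tail is almost invisible at any single frequency scale, so we integrate over all small scales. The result is a bounded statistic of sums of a few observations. Third, we must show that every non-Gaussian source leaves a polynomially large trace in this statistic. This needs a quantitative form of the theorems of Cram\'er and Marcinkiewicz.

\subsection{Related Work}

Polynomial-time ICA begins with \cite{FJK}. Unknown Gaussian noise was treated in \cite{AGMS,BRV}, and computational limits in high dimension in \cite{AY}. Derivatives of \eqref{eq:index} were used for source separation in \cite{Yer,CR}. The Fourier PCA algorithm of Goyal, Vempala and Xiao \cite{GVX} made this approach provable, including in the noisy overcomplete model. All these polynomial guarantees assume bounded higher moments.

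For heavy tails, Chen and Bickel \cite{CB} proved consistency of an estimator based on characteristic functions, without a polynomial-time guarantee. They also observed that whitening can work with infinite variance; see \cite{AGNR2} for a related result. The algorithm of \cite{AGNR} first makes the columns orthogonal, using the centroid body, and then reweights the data by $e^{-\lambda|x|^2}$. This Gaussian damping preserves independence when the columns are orthogonal and there is no noise, but not in general. The same weight appears below. We apply it to the logarithm of the law of the data, and therefore do not need it to preserve independence.

Several ingredients are borrowed. Higher-order score identities for tensor methods appear in \cite{JSA}. The logarithmic series in convolution powers is used for decompounding in \cite{BG}. Our last step is Jennrich's simultaneous diagonalization \cite{LRA}, whose stability was studied in \cite{GVX,BCMV}. Lemma~\ref{lem:cm} follows the complex-analytic method of Cram\'er, Marcinkiewicz and Sapogov \cite{LO}; see \cite{MS} for related quantitative results. Our lower bound applies the method of \cite{DKS}.

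\subsection{Contributions}
\begin{itemize}
\item For the square model we give an algorithm whose cost is polynomial for each fixed distance $\Delta$ from Gaussianity. The cost depends neither on $A$ nor on any other feature of the source laws (Theorem~\ref{thm:square}).
\item For the noisy overcomplete model we give an algorithm that needs no moments (Theorem~\ref{thm:main}). Its cost is polynomial in the usual conditioning parameter and in a measure of how unequal the scales of the sources are.
\item In both results the exponent is $O(1/\Delta^2)$. We show that statistical query algorithms need an exponent of this order (Proposition~\ref{prop:sq}).
\end{itemize}

\subsection{Notations}

We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. The matrix $A^{\odot\ell}$ has columns $a_j^{\otimes\ell}$. A prime on a random variable denotes an independent copy, and $\kappa_r$ denotes the $r$th cumulant. For a finite signed measure $\nu$ we put $\nu[f]=\int f\,d\nu$. \emph{Products of measures are convolutions}, and $\delta$ is the unit mass at the origin. The constant $C_0$ is absolute, $C_\ell$ depends only on $\ell$, and $C,c$ depend only on $(\Delta,\ell)$. Their values may change between occurrences. We count operations in exact real arithmetic, allowing exponentials, square roots and standard matrix decompositions.

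\section{Mixing Models}

We measure non-Gaussianity in a way that is invariant under changes of location and scale, and is defined for every law.

\begin{definition}[Distance from Gaussianity]
For a real random variable $S$, let
\[
\ngs(S)=\inf_{Z}\sup_x|\PP(S\le x)-\PP(Z\le x)|,
\]
where $Z$ ranges over all Gaussian variables, including constants.
\end{definition}

\begin{definition}[Noisy Overcomplete Model]\label{def:over}
The vector $X$ follows \eqref{eq:model}, with $|a_j|=1$ and $\ngs(S_j)\ge\Delta$ for all $j$. The noise has arbitrary unknown mean and covariance $\Sigma$. For some integer $\ell\ge1$, the $n$th singular value of $A^{\odot\ell}$ is at least $\sigma>0$.
\end{definition}

The last condition is the one used in \cite{GVX}. Every matrix with pairwise non-parallel columns satisfies it for some $\ell$ and $\sigma$. For generic $A$ it allows $n\le\binom{d+\ell-1}{\ell}$.

\begin{definition}[Square Model]\label{def:square}
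We have $X=AS$, where $A\in\R^{d\times d}$ is invertible and $S$ has independent coordinates. The first $n$ coordinates satisfy $\ngs(S_j)\ge\Delta$. The other $d-n$, if any, are nondegenerate Gaussians.
\end{definition}

Let $\varphi$ be the density of $Z\sim N(0,I_d)$, and let $H_q=(-1)^q\nabla^q\varphi/\varphi$ be its score function of order $q$. We use the following standard facts.

\begin{proposition}[Stein's Identity \cite{JSA}]\label{prop:stein}
If $f$ and its derivatives up to order $q$ are bounded and continuous, then $\E[f(Z)H_q(Z)]=\E\nabla^qf(Z)$. Moreover, $\E\langle F,H_q(Z)\rangle^2\le q!\|F\|_F^2$ for every tensor $F$ of order $q$.
\end{proposition}

Applied to $f(z)=\cos(\sqrt{2\lambda}\langle z,x\rangle)$, it gives
\begin{equation}\label{eq:stein}
x^{\otimes2p}e^{-\lambda|x|^2}=(-2\lambda)^{-p}\,\E\bigl[\cos(\sqrt{2\lambda}\langle Z,x\rangle)H_{2p}(Z)\bigr].
\end{equation}

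\section{Theoretical Results for Noisy Overcomplete Models}

\subsection{The Estimator}

Put $p=\ell+1$ and $g(t)=1-e^{-t^2}$. For integers $s\ge p$ define
\[
K_s(x)=g(|x|)^s\,(x/|x|)^{\otimes2p},\qquad K_s(0)=0 .
\]
These tensors have Frobenius norm at most one, and they are mixtures of \eqref{eq:stein} over scales:
\begin{equation}\label{eq:mix}
K_s(x)=\int_0^s x^{\otimes2p}e^{-\lambda|x|^2}\mu_s(\lambda)\,d\lambda,
\qquad |\mu_s(\lambda)|\le2^s\lambda^{p-1}.
\end{equation}
Indeed, $(g(t)/t^2)^p$ is the Laplace transform, at $t^2$, of the density of a sum of $p$ uniform variables on $[0,1]$. That density is at most $\lambda^{p-1}$. Multiplying by the binomial expansion of $g^{s-p}$ gives \eqref{eq:mix}.

For a probability measure $P$ define the truncated logarithm
\[
L_m(P)=-\sum_{a=1}^m\frac{(\delta-P)^a}{a}
=-\Bigl(\sum_{a=1}^m\frac1a\Bigr)\delta+\sum_{a=1}^m\frac{(-1)^{a-1}}a\binom maP^a .
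\]
If $P$ has characteristic function $\phi$, the Fourier transform of $L_m(P)$ is the Taylor polynomial of $\log\phi$ in powers of $1-\phi$. By \eqref{eq:stein} and \eqref{eq:mix}, $L_m(P)[K_s]$ is the expectation of this truncated response times the score, integrated over scales. It can be estimated by adding up observations.

The algorithm has parameters $R>0$ and integers $m\ge k\ge p$.
\begin{enumerate}
\item From disjoint pairs of observations, form i.i.d.\ copies $Y_{ib}$ of $Y=(X-X')/(R\sqrt m)$, for $i\le64^m$ and $b\le m$.
\item Draw $\xi_p,\dots,\xi_k$ independently and uniformly from $[-1,1]$. With $K=\sum_s\xi_sK_s$, compute
\begin{equation}\label{eq:est}
\widehat T=64^{-m}\sum_{i}\sum_{a=1}^m\frac{(-1)^{a-1}}a\binom ma K(Y_{i1}+\dots+Y_{ia}).
\end{equation}
\item Decompose $\widehat T$ into $n$ rank-one terms by simultaneous diagonalization (Lemma~\ref{lem:jen}).
\end{enumerate}
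We will take $k=\lceil C_\ell/\Delta^2\rceil$, and $m$ logarithmic in the remaining parameters.

\subsection{Recovery of the Mixing Matrix}

With noise, a source that is tiny compared with the rest of the data cannot be found. The next assumption quantifies this. Write $U_j=S_j-S_j'$.

\begin{assumption}[Scale]\label{as:scale}
For known $R$ and $\Lambda$, and a small constant $c_0=c_0(\Delta,\ell)\in(0,\Delta)$,
\[
\sum_{j=1}^n\E\min\Bigl(1,\frac{U_j^2}{R^2}\Bigr)+\frac{2\tr\Sigma}{R^2}\le c_0,
\qquad
\min_j\,\E\min\Bigl(1,\frac{U_j^2}{R^2}\Bigr)\ge\frac1\Lambda .
\]
\end{assumption}

Every model in Definition~\ref{def:over} satisfies this for some $R$ and $\Lambda$. If the sources have a common law and there is no noise, one may take $\Lambda=n/c_0$, however heavy the tails are.

\begin{theorem}[Recovery in the Noisy Overcomplete Model]\label{thm:main}
Consider Definition~\ref{def:over} under Assumption~\ref{as:scale}, and let $\epsilon,\beta\in(0,1)$. For suitable $k$ and $m$, the algorithm uses at most
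\[
N_*=C\,\Lambda^{C_\ell/\Delta^2}\Bigl(\frac{dn}{\sigma\epsilon\beta}\Bigr)^{C_0}
\]
observations and $N_*d^{O(\ell)}$ operations. With probability at least $1-\beta$, its output satisfies $\min_\pm|\widehat a_j\pm a_j|\le\epsilon$ for all $j$, after relabeling.
\end{theorem}

In particular, a moment of any positive order is enough for a polynomial bound.

\begin{corollary}
In Definition~\ref{def:over}, suppose that $\E|S_j|^\gamma\le M$, $\PP(|U_j|\ge1)\ge1/M$ and $\tr\Sigma\le M$, where $0<\gamma\le2$. For fixed $\gamma,\Delta,\ell$, the columns can be recovered in time polynomial in $d,n,M,1/\sigma,1/\epsilon$ and $1/\beta$.
\end{corollary}

This follows from $\min(1,t^2)\le|t|^\gamma$, with $R=(6nM/c_0)^{1/\gamma}$ and $\Lambda=MR^2$. The guarantee of \cite{AGNR} for general $A$ requires $\gamma>1$, $n=d$ and $G=0$. It measures non-Gaussianity by a fourth cumulant, and is polynomial in the inverse of that cumulant. Our hypothesis allows the fourth cumulant, and any other prescribed cumulant, to vanish.

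\begin{remark}[Heavy tails lower the exponent]
Suppose that every source satisfies
\[
\E\min(1,|U_j/r|^{2p})\ge C_\ell\,\bigl(\E\min(1,U_j^2/r^2)\bigr)^p\qquad\text{for all }r\ge R,
\]
with $C_\ell$ large. This holds for large $R$ if the tails of the $|U_j|$ are regularly varying with index below $2p$. Then inequality \eqref{eq:heavy} below gives the conclusion of Lemma~\ref{lem:signal} with $k=p$. So the exponent of $\Lambda$ is $O(\ell)$, and $\Delta$ plays no role.
\end{remark}

\section{Theoretical Results for Square Models}

\subsection{Separation without Scale Assumptions}

In the square model, Assumption~\ref{as:scale} can be arranged from the data. Take $N$ observations $X^1,\dots,X^N$ that are to be separated, and let $\mathbf X\in\R^{N\times d}$ have rows $X^t-\bar X$. The corresponding source signals, centered and normalized, are
\[
\mathbf s_j=D_j^{-1/2}(S_j^t-\bar S_j)_{t\le N},\qquad D_j=\sum_{t\le N}(S_j^t-\bar S_j)^2 .
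\]
Compute $W$ with $W\mathbf X^\top\mathbf XW^\top=I_d$. Run the previous algorithm on fresh copies of $WX$, with $\ell=R=1$, to get $\widehat b_1,\dots,\widehat b_n$. Output $\widehat w_j=W^\top\widehat b_j$.

\begin{theorem}[Separation in the Square Model]\label{thm:square}
Consider Definition~\ref{def:square} with $n$ known. Let $\epsilon,\beta\in(0,1)$ and $N\ge Cd^2/(\epsilon^2\beta)$. The procedure uses at most $C(N/\beta)^{C_0/\Delta^2}$ observations and operations. With probability at least $1-\beta$, after relabeling and changing signs,
\[
|\mathbf X\widehat w_j-\mathbf s_j|\le\epsilon,
\qquad
\bigl|\diag(D_1,\dots,D_d)^{1/2}A^\top\widehat w_j-e_j\bigr|\le\epsilon
\qquad\text{for all }j\le n .
\]
\end{theorem}

The first inequality says that each non-Gaussian signal is recovered with relative error $\epsilon$. The second says that the $\widehat w_j$ invert $A$ once the sources are standardized by their empirical spreads. The cost is uniform over all invertible $A$ and all source laws with $\ngs(S_j)\ge\Delta$.

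\subsection{Optimality and Relation to Non-Gaussian Component Analysis}

The case of one non-Gaussian source belongs to both of our models. A statistical query algorithm with tolerance $\tau$ accesses the data by choosing functions $q:\R^d\to[-1,1]$ and receiving $\E q(X)$ up to error $\tau$. Such a query stands in for an average of about $\tau^{-2}$ observations.

\begin{proposition}[Lower Bound]\label{prop:sq}
There is an absolute $c_1>0$ such that, for every $\Delta\le1/14$, some Gaussian mixture $S$ with $\ngs(S)\ge\Delta$ has the following property for all large $d$. Let $X=Sa+G$, where $a$ is an unknown unit vector and $G\sim N(0,I_d-aa^\top)$. Any statistical query algorithm with tolerance $d^{-c_1/\Delta^2}$ that finds $\pm a$ within distance $1/2$, with probability $1/2$, makes at least $e^{c_1\sqrt d}$ queries.
\end{proposition}

Here Assumption~\ref{as:scale} holds with $\Lambda=O(d)$, so Theorem~\ref{thm:main} uses $d^{O(1/\Delta^2)}$ observations. The two exponents have the same order. The proposition concerns a restricted class of algorithms, so it is evidence of optimality and not an unconditional lower bound.

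\section{Conclusion}

A fixed distance from Gaussianity suffices for polynomial-time ICA. The proof applies Stein's identity in frequency space, where the covariate density is ours to choose. We have not optimized the polynomials or run experiments, and the constants depending on $\Delta$ come from a compactness argument. Theorem~\ref{thm:square} measures errors against empirical spreads, which for extremely heavy tails can far exceed interquartile ranges. Whether an equally uniform guarantee holds at the interquartile scale remains open.

\appendix

\section{Proofs of the Main Results}

A law $P$ is called symmetric if $Y\sim P$ implies $-Y\sim P$. For such a law put
\[
v(P)=\E\min(1,|Y|^2),\qquad w(P)=\E\min(1,m|Y|^2),
\]
so that $v(P)\le w(P)\le m\,v(P)$. Let $B=2^k\sqrt{(2p)!}$.

\subsection{Proof of Theorem \ref{thm:main}}

We first show that the truncated logarithm is almost additive.

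\begin{lemma}[Additivity]\label{lem:add}
Let $P_1,\dots,P_M$ be symmetric laws on $\R^d$ with $\sum_iw(P_i)\le1/(128k)$. For $p\le s\le k$,
\[
\Bigl\|L_m(P_1\cdots P_M)[K_s]-\sum_iL_m(P_i)[K_s]\Bigr\|_F\le B\,4^{-m}.
\]
\end{lemma}
\begin{proof} See \S\ref{sec:add}. \end{proof}

Take $c_0\le1/(128k)$. The vector $Y$ is the sum of the independent vectors $a_jU_j/(R\sqrt m)$ and a centered Gaussian with covariance $2\Sigma/(mR^2)$. Split this Gaussian into $M'$ i.i.d.\ pieces, each with law $\Gamma_{M'}$. By Assumption~\ref{as:scale}, the values of $w$ of all summands add up to at most $c_0$. Since $\|K_s(x)\|_F\le|x|^4$, we have $M'L_m(\Gamma_{M'})[K_s]\to0$ as $M'\to\infty$. Also $K_s(ta_j)=g(t)^sa_j^{\otimes2p}$. Let $P_Y$ be the law of $Y$, and $Q_j$ that of $U_j/(R\sqrt m)$. Lemma~\ref{lem:add} gives
\begin{equation}\label{eq:bias}
\Bigl\|L_m(P_Y)[K_s]-\sum_jc_{js}a_j^{\otimes2p}\Bigr\|_F\le B4^{-m},
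\qquad c_{js}=L_m(Q_j)[g^s].
\end{equation}
The next lemma shows that no source is lost.

\begin{lemma}[Signal]\label{lem:signal}
Let $k=\lceil C_\ell/\Delta^2\rceil$ with $C_\ell$ large. There is $c_0=c_0(\Delta,\ell)>0$ with the following property. If $m\ge k$, $\ngs(S)\ge\Delta$, and the law $P$ of $S-S'$ satisfies $w(P)\le c_0$, then
\[
v(P)^k\le\max_{p\le s\le k}\bigl|L_m(P)[g^s]\bigr|\le B .
\]
\end{lemma}
\begin{proof} See \S\ref{sec:signal}. \end{proof}

Apply it to $S_j/(R\sqrt m)$, noting that $v(Q_j)\ge1/(m\Lambda)$. Put $c_j=\sum_s\xi_sc_{js}$. Conditioning on all but one of the $\xi_s$ shows that $\PP(|c_j|\le t\max_s|c_{js}|)\le t$. Hence, with probability at least $1-\beta/3$,
\[
c_*:=\frac{\beta}{3n}(m\Lambda)^{-k}\le|c_j|\le kB\qquad\text{for all }j .
\]
Given $\xi$, the tensor \eqref{eq:est} is an average of $64^m$ i.i.d.\ tensors with mean $L_m(P_Y)[K]$ and Frobenius norm at most $k2^m$. Its mean squared error is at most $k^216^{-m}$. By Chebyshev's inequality and \eqref{eq:bias}, with probability at least $1-\beta/3$,
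\[
\Bigl\|\widehat T-\sum_jc_ja_j^{\otimes2p}\Bigr\|_F\le C4^{-m}\beta^{-1/2}.
\]

\begin{lemma}[Decomposition]\label{lem:jen}
Let the $a_j$ be as in Definition~\ref{def:over}, and let $c_*\le|c_j|\le kB$ with $c_*\le1$. Suppose that
\[
\eta:=\Bigl\|\widehat T-\sum_jc_ja_j^{\otimes(2\ell+2)}\Bigr\|_F\le c\,\epsilon\,c_*^2\Bigl(\frac{\sigma\beta}{dn}\Bigr)^{C_0}.
\]
Then $d^{O(\ell)}$ operations on $\widehat T$ recover all $a_j$, up to sign and order, within distance $\epsilon$ and with probability at least $1-\beta/3$.
\end{lemma}
\begin{proof} See \S\ref{sec:jen}. \end{proof}

Since $m^{2k}\le C2^m$, the hypothesis of Lemma~\ref{lem:jen} holds once
\[
2^m\ge C\Lambda^{2k}\bigl(dn/(\sigma\epsilon\beta)\bigr)^{C_0}.
\]
Choose the least such $m\ge k$. The number of observations is $2m64^m\le2\cdot128^m$, which has the stated form. Each evaluation of $K$ costs $Cd^{2p}$ operations. \qed

\subsection{Proof of Theorem \ref{thm:square}}

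For $j\le n$, comparison with constants shows that every atom of $S_j$ has mass at most $1-\Delta$. Hence $\PP(U_j\ne0)\ge\Delta$ and $\PP(D_j=0)\le(1-\Delta)^{N-1}$. For large $C$, all $D_j$ are positive with probability at least $1-\beta/5$. Set $\mathbf s_j=0$ when $D_j=0$.

\emph{Conditioning.} The vectors $\mathbf s_j$ are independent, have exchangeable coordinates, and are orthogonal to the constant vector. Thus $\E\mathbf s_j\mathbf s_j^\top\preceq I_N/(N-1)$, and $\E\langle\mathbf s_i,\mathbf s_j\rangle^2\le1/(N-1)$ for $i\neq j$. Outside a further event of probability $\beta/5$, their Gram matrix $\Gamma$ satisfies $\|\Gamma-I\|\le\epsilon/10$.

Put $D=\diag(D_j)$ and $\mathbf B=WAD^{1/2}$, with columns $b_j$. The definition of $W$ gives $\mathbf B\Gamma\mathbf B^\top=I$. Therefore
\begin{equation}\label{eq:orth}
\|\mathbf B^\top\mathbf B-I\|=\|\Gamma^{-1}-I\|\le\epsilon/9 .
\end{equation}
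Conditionally on the first $N$ observations, a fresh copy of $WX$ follows Definition~\ref{def:over} with $\ell=1$ and $\sigma=1/2$. Its columns are $b_j/|b_j|$ and its sources are $|b_j|S_j/\sqrt{D_j}$, for $j\le n$. The other sources form the Gaussian noise. Also $1/2\le|b_j|^2\le2$.

\emph{Upper bound on the scales.} Let $\omega_j(t)=\E\min(1,U_j^2/t)$. We have $D_j\ge D_j'/2$, where $D'_j=\sum_{t\le N/2}(S_j^{2t}-S_j^{2t-1})^2$ is a sum of $\lfloor N/2\rfloor$ independent copies of $U_j^2$. By exchangeability, with $0/0=0$,
\[
\E\,\omega_j(D_j)\le4\,\E\frac{U_j^2}{U_j^2+D_j'}\le\frac8N .
\]
For a Gaussian source, $\E[\operatorname{Var}(S_j)/D_j]=1/(N-3)$. By Markov's inequality, the first part of Assumption~\ref{as:scale} holds with $R=1$, outside a further event of probability $C_0d/(c_0N)\le\beta/5$.

\emph{Lower bound on the scales.} For $j\le n$, the function $\omega_j$ decreases continuously from $\PP(U_j\ne0)\ge\Delta$ to $0$. Choose $t_j$ with $\omega_j(t_j)=\beta/(5dN)$. Since $D_j\le\sum_t(S_j^t-S_j^1)^2$,
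\[
\PP(D_j\ge t_j)\le\PP\Bigl(\sum_t\min\bigl(1,(S_j^t-S_j^1)^2/t_j\bigr)\ge1\Bigr)\le\frac\beta{5d}.
\]
So the second part holds with $\Lambda=10dN/\beta$, outside a further event of probability $\beta/5$.

\emph{Conclusion.} Apply Theorem~\ref{thm:main} with accuracy $\epsilon/4$ and failure probability $\beta/5$. Since $d,1/\epsilon\le N$, its cost has the stated form. After changing signs, $|\widehat b_j-b_j|\le\epsilon/4+\epsilon/9$. By \eqref{eq:orth},
\[
|\mathbf B^\top\widehat b_j-e_j|\le\|\mathbf B\|\,|\widehat b_j-b_j|+\epsilon/9\le\epsilon/2 .
\]
This is the second claim, because $\mathbf B^\top\widehat b_j=D^{1/2}A^\top\widehat w_j$. The first follows from $\mathbf X\widehat w_j=(\mathbf s_1,\dots,\mathbf s_d)\mathbf B^\top\widehat b_j$ and $\|\Gamma\|\le2$. \qed

\subsection{Proof of Proposition \ref{prop:sq}}

We follow \cite{DKS}. Let $h\ge3$ be the largest odd integer not exceeding $1/(64\Delta^2)$. Let $S_0$ have the Gauss--Hermite quadrature law with $h$ nodes. It is symmetric and matches the first $2h-1$ moments of $N(0,1)$. By the Christoffel formula, its mass at zero is
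\[
w_0=\Bigl(\sum_{0\le i<h/2}\binom{2i}i4^{-i}\Bigr)^{-1}\in\Bigl[\frac1{2\sqrt h},\frac23\Bigr].
\]
In particular $w_0\ge4\Delta$. Put $S=\sqrt{1-t}\,S_0+\sqrt t\,Z$, with $Z$ an independent standard Gaussian. It matches the same moments and has finite chi-square divergence $\chi^2$ from $N(0,1)$.

For small $t$ we have $\ngs(S)\ge\Delta$. Otherwise, along a sequence $t\to0$, approximating Gaussians would put mass at least $w_0-2\Delta-o(1)$ on intervals shrinking to zero. They would then converge to the constant zero. This contradicts $\PP(S_0>0)\ge1/6>\Delta$.

Fix such a $t$. Let $1+f_a$ be the density of $X$ relative to $N(0,I_d)$. The Hermite expansion of $f_a$ starts at degree at least $2h$, so $|\langle f_a,f_{a'}\rangle|\le\chi^2|\langle a,a'\rangle|^{2h}$ in the Gaussian inner product. Choose $e^{\Omega(\sqrt d)}$ unit vectors whose pairwise inner products are at most $d^{-1/4}$ in modulus, and put $\tau=d^{-h/5}$. If $\langle q,f_a\rangle>\tau$ for $J$ of these vectors, Cauchy--Schwarz gives
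\[
J^2\tau^2\le J\chi^2+J^2\chi^2d^{-h/2}.
\]
Thus $J\le2\chi^2/\tau^2$ for large $d$, and the same holds for $-q$. So the standard Gaussian expectation is a valid answer to any query for all but polynomially many of the vectors. A single output is within $1/2$ of at most one of them, up to sign. For a uniformly chosen vector, success with probability $1/2$ therefore takes $e^{\Omega(\sqrt d)}$ queries. \qed

\section{Proofs of Auxiliary Results}

\subsection{Proof of Lemma \ref{lem:add}}\label{sec:add}

The following estimate is where Stein's identity takes the place of moments.

\begin{lemma}[Mixed Differences]\label{lem:diff}
Let $p\le s\le k$, and let $f$ be a translate of $\langle F,K_s\rangle$, where $\|F\|_F\le1$. For symmetric laws $P_1,\dots,P_a$ with $1\le a\le2m$,
\[
\bigl|(\delta-P_1)\cdots(\delta-P_a)[f]\bigr|\le B\prod_{i=1}^a\min\{4ka\,v(P_i),\ 8k\,w(P_i)\}.
\]
In dimension one this applies to translates of $g^s$.
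\end{lemma}

\begin{proof}
Let $1\le j\le a$ and let $u_1,\dots,u_{2j}$ be unit vectors. Insert \eqref{eq:stein} into \eqref{eq:mix} and differentiate the cosine. By H\"older's inequality and Proposition~\ref{prop:stein},
\[
|\partial_{u_1}\cdots\partial_{u_{2j}}f|
\le\sqrt{(2p)!}\,(\E Z_1^{4j})^{1/2}\int_0^s2^s\lambda^{p-1}(2\lambda)^{j-p}\,d\lambda
\le B(8ka)^j .
\]
Here we used $\E Z_1^{4j}\le(4j)^{2j}$. The last bound also holds for $j=0$, since $|f|\le1$.

By symmetry, convolution with $P_i-\delta$ is the average over $y\sim P_i$ of the operator
\[
\mathcal D_yf(x)=\tfrac12f(x+y)+\tfrac12f(x-y)-f(x).
\]
These operators commute and have norm at most $2$ on bounded functions. Moreover,
\begin{equation}\label{eq:second}
\mathcal D_yf(x)=\tfrac12\E\bigl[y^\top\nabla^2f(x+\Theta y)y\bigr],
\end{equation}
where $\Theta$ has density $(1-|\theta|)_+$. Choose thresholds $\tau_i$. Use \eqref{eq:second} for the factors with $|y_i|\le\tau_i$, and the norm bound for the others. With $Y_i\sim P_i$ this gives the bound
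\[
B\prod_i\Bigl(4ka\,\E\bigl[|Y_i|^2;|Y_i|\le\tau_i\bigr]+2\PP(|Y_i|>\tau_i)\Bigr).
\]
The $i$th factor is at most $4ka\,v(P_i)$ if $\tau_i=1$, and at most $8k\,w(P_i)$ if $\tau_i=m^{-1/2}$.
\end{proof}

For symmetric $P$ and $P'$ we have $w(PP')\le w(P)+w(P')$. To see this, average over the sign of one summand and use the concavity and subadditivity of $\min(1,\cdot)$. So every partial product $P_1\cdots P_i$ satisfies $8kw\le1/16$.

Put $\lambda_m(y)=-\sum_{a=1}^my^a/a$ and
\[
\Omega(y,z)=\lambda_m(y+z-yz)-\lambda_m(y)-\lambda_m(z).
\]
Then $L_m(PP')-L_m(P)-L_m(P')=\Omega(\delta-P,\delta-P')$. The logarithm is additive as a formal power series, so all monomials of $\Omega$ have degree between $m+1$ and $2m$. Each contains $z$, because $\Omega(y,0)=0$. The absolute values of the coefficients add up to at most $\sum_{a\le m}(3^a+2)\le4^{m+1}$.

Take $P=P_1\cdots P_{i-1}$ and $P'=P_i$. By Lemma~\ref{lem:diff} and duality,
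\[
\|\Omega(\delta-P,\delta-P')[K_s]\|_F\le B\,4^{m+1}16^{-m}\,8k\,w(P_i).
\]
Summing over $i$ proves Lemma~\ref{lem:add}. \qed

\subsection{Proof of Lemma \ref{lem:signal}}\label{sec:signal}

Assume $c_0\le1/(128k)$, and write $c_s=L_m(P)[g^s]$. Lemma~\ref{lem:diff} gives $|c_s|\le B\sum_{a\ge1}16^{-a}\le B$.

For the lower bound, let $V\sim P$, and let $\widetilde P$ be the law of $\widetilde V=V\mathbf 1_{\{|V|\le1\}}$. Put
\[
v=v(P)>0,\qquad \pi=\PP(|V|>1),\qquad \mu=\bigl(\E\min(1,V^{2k})\bigr)^{1/k}.
\]
Then $v\le\mu\le1$, $\pi\le\mu^k$, and $\E\widetilde V^{2j}\le\mu^j$ for $j\le k$. The constants in Steps 1--3 depend only on $k$ and $p$. In particular they do not depend on $m$.

\emph{Step 1: removing the tail.} The measure $\widetilde P-P$ has total variation norm $2\pi$, and
\[
(\delta-P)^a-(\delta-\widetilde P)^a=(\widetilde P-P)\sum_{i=0}^{a-1}(\delta-P)^i(\delta-\widetilde P)^{a-1-i}.
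\]
For $2\le a\le m$, Lemma~\ref{lem:diff} bounds the value of this measure on $g^s$ by $2\pi aB(4kav)16^{2-a}$. For $k<a\le m$ the same lemma gives
\[
|(\delta-\widetilde P)^a[g^s]|\le B(4kav)^{k+1}16^{k+1-a}.
\]
Summing over $a$, and keeping the term $a=1$ exactly, we obtain
\begin{equation}\label{eq:reduce}
c_s=L_k(\widetilde P)[g^s]+\E[g(V)^s;|V|>1]+O(\pi v+v^{k+1}).
\end{equation}

\emph{Step 2: a small $c_k$ forces light tails.} The function $g^k$ vanishes to order $2k$ at zero. So for $2\le a\le k$ and $|t|\le k$, its derivative of order $2a$ is at most $C|t|^{2k-2a}$ in modulus. By \eqref{eq:second}, with independent copies $\widetilde V_i$,
\[
|(\delta-\widetilde P)^a[g^k]|
\le C\,\E\Bigl[\prod_{i\le a}\widetilde V_i^2\sum_{i\le a}\widetilde V_i^{2k-2a}\Bigr]
\le Cv^{a-1}\mu^{k-a+1}\le Cv\mu^{k-1}.
\]
The error in \eqref{eq:reduce} is also $O(v\mu^{k-1})$. The remaining terms add up to $\E g(V)^k\ge2^{-k}\mu^k$. Hence
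\begin{equation}\label{eq:heavy}
c_k\ge2^{-k}\mu^k-Cv\mu^{k-1}.
\end{equation}
From now on suppose that $|c_s|\le v^k$ for all $p\le s\le k$. Then \eqref{eq:heavy} gives $\mu\le Cv$, and so
\begin{equation}\label{eq:light}
\pi+\E\widetilde V^{2k}\le Cv^k .
\end{equation}

\emph{Step 3: the cumulants are small.} Let $p\le r<k$. Let $\Pi_r$ be the Taylor polynomial of degree $k-1$ of $(-\log(1-y))^r$. It involves only the powers $y^r,\dots,y^{k-1}$. Since $-\log(1-g(t))=t^2$, we have $|\Pi_r(g(t))-t^{2r}|\le Ct^{2k}$ for $|t|\le k$.

The measure $L_k(\widetilde P)$ is a fixed linear combination of the laws of sums of at most $k$ copies of $\widetilde V$. Thus \eqref{eq:reduce} and \eqref{eq:light} give $|L_k(\widetilde P)[t^{2r}]|\le Cv^k$. On the other hand,
\[
L_k(\widetilde P)[e^{zt}]=\log\E e^{z\widetilde V}+O(z^{2k+2})\qquad(z\to0).
\]
Comparing coefficients yields
\begin{equation}\label{eq:cum}
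|\kappa_{2r}(\widetilde V)|\le Cv^k\qquad(p\le r<k).
\end{equation}

\emph{Step 4: passing to a limit.} We use the following lemma.

\begin{lemma}[Vanishing Cumulants]\label{lem:cm}
Let $k>p=\ell+1$. Suppose that $U=S-S'$ has $\E U^2=1$, $\E U^{2k}<\infty$, and $\kappa_{2r}(U)=0$ for $p\le r<k$. Then $S$ is within Kolmogorov distance $C_\ell/\sqrt k$ of a nondegenerate Gaussian.
\end{lemma}
\begin{proof} See \S\ref{sec:cm}. \end{proof}

Fix the constant in the definition of $k$ so that $k>p$ and this distance is at most $\Delta/2$. If no $c_0$ works, there is a sequence of counterexamples with $v\le w(P)\to0$. By \eqref{eq:light} and \eqref{eq:cum}, the variables $\widetilde V/\sqrt v$ have bounded moments of order $2k$. Their variances $1-\pi/v$ tend to one, and their cumulants of order $2r$ tend to zero for $p\le r<k$.

Since $\pi\to0$, the variables $V/\sqrt v$ are tight. By the symmetrization inequality, so are the variables $(S-\operatorname{med}S)/\sqrt v$. Along a subsequence these converge in law to some $S_*$. Then $\widetilde V/\sqrt v$ converges to $S_*-S_*'$, together with all moments of order below $2k$. So $S_*$ satisfies the hypotheses of Lemma~\ref{lem:cm}, and its distribution function is within $\Delta/2$ of a continuous Gaussian distribution function $\Phi$.

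Take a finite grid of continuity points of the law of $S_*$ that cuts $\R$ into intervals of $\Phi$-mass below $\Delta/4$. Convergence on this grid and monotonicity give $\ngs(S)<\Delta$ far along the subsequence. This is a contradiction. \qed

\subsection{Proof of Lemma \ref{lem:cm}}\label{sec:cm}

Here all constants depend only on $\ell$. We may assume that $k$ is large and $\E S=0$. Put $h=2k-2$, $b_r=\kappa_{2r}(U)/(2r)!$, and
\[
Q(z)=\sum_{r=1}^{p-1}b_rz^{2r},\qquad Q^*(x)=\sum_{r=1}^{p-1}|b_r|x^{2r}.
\]
Note that $b_1=1/2$. Write $e^{Q(z)}=\sum_jq_jz^j$. By hypothesis, $q_j=\E U^j/j!$ for $j\le h$.

Choose $\rho>0$ with $Q^*(e^5\rho)=h$, and let $\tau=h/\rho$. Cauchy's estimate gives $|q_j|\rho^j\le e^{h-5j}$. By Jensen's inequality $\E S^h\le\E U^h$. Therefore
\begin{equation}\label{eq:mom}
\rho^h\E U^h/h!\le e^{-4h},\qquad \E(S/\tau)^h\le e^{-4h}.
\end{equation}

\emph{Step 1: a disc without zeros.} Let $M(z)=\E[e^{zS};|S|\le\tau]$ and $V=\max(|S|,|S'|)$. Then $M(z)M(-z)=\E[e^{zU};V\le\tau]$. Let $|z|\le\rho$. If $V\le\tau$, then $|zU|\le2h$ and
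\[
\Bigl|e^{zU}-\sum_{j<h}\frac{(zU)^j}{j!}\Bigr|\le e^{2h}\frac{\rho^hU^h}{h!}.
\]
If $V>\tau$, then $\sum_{j<h}|zU|^j/j!\le e^{2h}(V/\tau)^h$. Finally, $\sum_{j\ge h}|q_j|\rho^j\le2e^{-4h}$. With \eqref{eq:mom}, these bounds give $|M(z)M(-z)-e^{Q(z)}|\le4e^{-2h}$. Since $|Q(z)|\le h$,
\begin{equation}\label{eq:disc}
\bigl|M(z)M(-z)e^{-Q(z)}-1\bigr|\le1/10\qquad(|z|\le\rho).
\end{equation}
In particular $M$ has no zeros in this disc.

\emph{Step 2: the disc is large.} The inequality $|M(z)|\le M(\re z)$ and \eqref{eq:disc} imply
\[
\re Q(z)\le Q(\re z)+1\qquad(|z|\le\rho).
\]
We claim that this forces $Q^*(\rho)\le C(1+\rho^2)$. If not, a sequence of normalized polynomials $Q(\rho z)/Q^*(\rho)$ converges to a nonzero real even polynomial $Q_\infty$. It has no constant or quadratic term, and $\re Q_\infty(z)\le Q_\infty(\re z)$ on the unit disc. Let $bz^{2r}$, with $r\ge2$, be its lowest term. Letting $z\to0$ along a ray gives
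\[
b\cos(2r\theta)\le b\cos^{2r}\theta\qquad\text{for all }\theta .
\]
This fails at $\theta=\pi/r$ if $b>0$, and at $\theta=\pi/(2r)$ if $b<0$. The claim follows.

We also have $e^{-10p}h\le Q^*(\rho)$ and $\rho^2/2\le h$. So for large $h$, both $\rho$ and $\tau$ are of order $\sqrt h$, and $Q^*(\rho)\le C\rho^2$.

\emph{Step 3: normal approximation.} Since $\E S^2=1/2$ and $\tau\ge2$, Chebyshev's inequality gives $M(x)\ge\frac78e^{-2|x|}$ for real $x$. For $|z|\le\rho$ and $x=\re z$, \eqref{eq:disc} now gives
\[
|M(z)|\le M(x)\le\frac{1.1\,e^{Q(x)}}{M(-x)}\le e^{C\rho^2}.
\]
The function $\psi=\log(M/M(0))$ is analytic in the disc, vanishes at zero, and has real part at most $C\rho^2$. By the Borel--Carath\'eodory inequality, its $j$th Taylor coefficient is at most $C\rho^{2-j}$ in modulus.

This function generates the cumulants of $S$ conditioned on $|S|\le\tau$. Let $\alpha$ and $\varsigma^2$ be the conditional mean and variance. By \eqref{eq:mom}, $\E[S^2;|S|>\tau]\le\tau^2e^{-4h}$, so $1/4\le\varsigma^2\le1$. For $|t|\le\rho/2$ we have $\psi(it)=i\alpha t-\varsigma^2t^2/2+O(|t|^3/\rho)$. Hence, for $|t|\le c\rho$,
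\[
\bigl|e^{\psi(it)}-e^{i\alpha t-\varsigma^2t^2/2}\bigr|\le C\rho^{-1}|t|^3e^{-t^2/16}.
\]
By Esseen's smoothing inequality, the conditional law is within Kolmogorov distance $C/\rho$ of $N(\alpha,\varsigma^2)$. Removing the conditioning costs at most $e^{-4h}$. \qed

\subsection{Proof of Lemma \ref{lem:jen}}\label{sec:jen}

Let $\mathbf V=A^{\odot\ell}$. Draw a $d\times d$ matrix $\Xi$ with independent standard Gaussian entries, and put $\lambda_j=a_j^\top\Xi a_j$ and $\lambda_0=0$. For $j\ge1$ the variable $\lambda_j$ is standard Gaussian. For distinct $i,j\ge1$,
\[
\operatorname{Var}(\lambda_i-\lambda_j)=2(1-\langle a_i,a_j\rangle^2)\ge2(1-|\langle a_i,a_j\rangle|^\ell)/\ell\ge2\sigma^2/\ell .
\]
So with probability at least $1-\beta/3$, the numbers $\lambda_0,\dots,\lambda_n$ are separated by $\gamma=c\beta\sigma/n^2$, and $\|\Xi\|_F\le3d/\sqrt\beta$.

Contract the last two modes of $\widehat T$ with $I_d$ and with $\Xi$, and reshape the results into $d^\ell\times d^\ell$ matrices $\widehat M_0$ and $\widehat M_1$. They are within $\sqrt d\,\eta$ and $\|\Xi\|_F\eta$, respectively, of
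\[
M_0=\mathbf V\diag(c_j)\mathbf V^\top,\qquad M_1=\mathbf V\diag(c_j\lambda_j)\mathbf V^\top .
\]
The $n$th singular value of $M_0$ is at least $c_*\sigma^2$. Let $\widehat M$ be a best rank-$n$ approximation of $\widehat M_0$. Then $\|\widehat M-M_0\|\le2\sqrt d\,\eta\le c_*\sigma^2/2$. Wedin's bound for pseudoinverses of equal rank \cite{SS} states that $\|\widehat M^+-M_0^+\|\le2\|\widehat M^+\|\|M_0^+\|\|\widehat M-M_0\|$. It follows that the matrices
\[
\widehat F=\widehat M_1\widehat M^+,\qquad F=M_1M_0^+=\mathbf V\diag(\lambda_1,\dots,\lambda_n)\mathbf V^+
\]
satisfy $\zeta:=\|\widehat F-F\|\le C\eta c_*^{-2}(dn/(\sigma\beta))^{O(1)}$, with an absolute exponent.

The columns of $\mathbf V$, completed by an orthonormal basis of their orthogonal complement, diagonalize $F$. This basis has condition number at most $\varkappa=\sqrt n/\sigma$. The hypothesis on $\eta$ ensures that $\varkappa\zeta<\gamma/4$. By the Bauer--Fike theorem \cite{SS} and continuity of eigenvalues, $\widehat F$ has exactly one eigenvalue within $\varkappa\zeta$ of each $\lambda_j$, $j\ge1$. These eigenvalues are real, and they are the $n$ largest in modulus.

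A corresponding real unit eigenvector $\widehat v_j$ satisfies $|(F-\lambda_jI)\widehat v_j|\le2\varkappa\zeta$. Expanding in the eigenbasis of $F$ shows that it lies within $2\varkappa^2\zeta/\gamma$ of the line spanned by $a_j^{\otimes\ell}$. Reshape $\widehat v_j$ into a $d\times d^{\ell-1}$ matrix, and let $\widehat a_j$ be its leading left singular vector. Then $\min_\pm|\widehat a_j\pm a_j|\le C\varkappa^2\zeta/\gamma\le\epsilon$. \qed

\end{document}
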